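# Reinforcement learning in social networks: a short proof, and almost sure convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kious and Tarrès studied a network in which an edge is reinforced when its endpoints choose each other. They proved that the expected payoff converges and that the occupation measure approaches the set of equilibria. They also proved that the stable interior equilibria are supported on balanced star forests, and that every such forest is a limit with positive probability. We give a short, self-contained proof of all four results in full generality, based on one martingale estimate for the choice probabilities. In a separate last section we prove that the occupation measure converges almost surely to a single equilibrium, which they left open.

## 1. Model and results

### 1.1 The model

Let $G$ be a finite simple graph without isolated vertices. Each edge $ij$ has an affinity $a_{ij}=a_{ji}\ge0$ and an initial weight $V^0_{ij}=V^0_{ji}>0$. Write $V_i^n=\sum_{j\sim i}V_{ij}^n$.

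In round $n+1$ each vertex $i$, independently given the past, picks a neighbour $j$ with probability
$$\pi_{ij}^n=V_{ij}^n/V_i^n .$$
Independently, Nature draws a set of vertices from a fixed law. Let $p_{ij}$ be the probability that this set contains both $i$ and $j$. If $i$ and $j$ pick each other and both lie in the set, then $a_{ij}$ is added to the weight of $ij$. An edge is *reinforced* when its weight increases.

Put $w_{ij}=a_{ij}p_{ij}$, and assume that some $w_{ij}$ is positive. A vertex $i$ is *active* if $w_{ij}>0$ for some $j\sim i$. Sums $\sum_{ij}$ run over ordered pairs of neighbours. The *occupation measure* $x_n$ is defined by
$$x_{ij}^n=V_{ij}^n/T_n,\qquad T_n=\sum_{ij}V_{ij}^n .$$
It lies in the compact set $\Delta$ of symmetric nonnegative arrays $(x_{ij})_{i\sim j}$ of total mass $1$ that give at least as much mass as $x_0$ to the pairs with $w_{ij}>0$.

For $x\in\Delta$ put $x_i=\sum_jx_{ij}$ and
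$$r_{ij}(x)=w_{ij}\frac{x_{ij}^2}{x_ix_j},\qquad H(x)=\sum_{ij}r_{ij}(x),\qquad F(x)_{ij}=r_{ij}(x)-x_{ij}H(x),$$
with $r_{ij}(x)=0$ when $w_{ij}x_{ij}=0$. The *expected payoff* $H$ is positive on $\Delta$. The set of *equilibria* is $\Gamma=\{x\in\Delta:F(x)=0\}$. Let $G_x$ be the subgraph formed by the edges with $x_{ij}>0$.

Let $\partial\Delta$ be the set of $x\in\Delta$ such that $\sum_{j:w_{ij}>0}x_{ij}=0$ for some active $i$. (Inactive vertices are disregarded, as explained after the definition in [7].) The functions $H$ and $F$ can be discontinuous on $\partial\Delta$.

An equilibrium $x\notin\partial\Delta$ is *stable* if all eigenvalues of the Jacobian of $F$ at $x$ have nonpositive real part. As in [7], the Jacobian is taken with one free coordinate per undirected edge.

A subgraph $\mathcal G$ is a *balanced star forest* (property $P_{\mathcal G}$ in [7]) if

- its non-isolated vertices are exactly the active vertices, and
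- each component $S$ containing an edge is a star on whose edges $w$ takes a single value $w_S>0$.

In a star with one edge, either endpoint is designated as the centre. Let $\Gamma_{\mathcal G}$ be the set of $q\in\Delta$ with $G_q=\mathcal G$ such that the centre $i$ of each star $S$ has $q_i=w_S/(2\sum_{S'}w_{S'})$.

### 1.2 Known results

**Theorem 1** (Kious–Tarrès [7], Theorems 2.3 and 2.4, Proposition 2.9, Theorem 2.11).

**(A)** *$H(x_n)$ converges almost surely.*

**(B)** *Almost surely, $F(x_n)\to0$ and $\operatorname{dist}(x_n,\Gamma)\to0$.*

**(C)** *For $x\in\Delta\setminus\partial\Delta$ the following are equivalent: (i) $x$ is a stable equilibrium; (ii) $x\in\Gamma$ and $G_x$ is a balanced star forest; (iii) $x\in\Gamma_{\mathcal G}$ for some balanced star forest $\mathcal G$.*

**(D)** *Let $\mathcal G$ be a balanced star forest, let $q\in\Gamma_{\mathcal G}$, and let $\mathcal N$ be a neighbourhood of $q$ in $\Gamma_{\mathcal G}$. With positive probability, $x_n$ converges to a point of $\mathcal N$ and the edges with $V_{ij}^n\to\infty$ are exactly those of $\mathcal G$.*

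Argiento, Pemantle, Skyrms and Volkov [1] analysed the signaling game with two states and two signals. Hu, Skyrms and Tarrès [6] proved Theorem 1 for signaling games of any size, and [7] extends their method to all networks. I know of no other proof.

### 1.3 What is new

The main contribution is a simpler proof of Theorem 1, given in Sections 2–5. Its probabilistic tools are the $L^2$ martingale convergence theorem, Doob's $L^2$ maximal inequality, and the strong law for martingales with bounded increments.

- **For (A)** we work with $\pi^n$, in which $H$ is a quadratic polynomial. The singularity at $\partial\Delta$ then plays no role.
- **For (B)**, the proof in [7] first shows convergence to a larger set on which the derivative of $H$ along the mean-field flow vanishes. It then sets up a second stochastic approximation, for the unbounded variables $w_{ij}x_{ij}/(x_ix_j)$, and analyses excursions (Propositions 3.6 and 3.8, Lemmas 3.9–3.12). We replace all of this by one application of Cauchy–Schwarz, looking backwards from time $n$.
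- **For (C)** one test vector gives both the star shape and the balance condition. No trace argument or graph lemma is needed.
- **For (D)** one telescoping bound replaces three families of stopping times and the exponential martingale inequalities. We also prove that the required starting configuration can be reached.

Section 6, which is not needed for Theorem 1, proves the following.

**Theorem 2.** *Almost surely, $x_n$ converges to a point of $\Gamma$.*

This convergence is left open in [7, Section 2]. That paper also conjectures that the limit is stable, which I do not prove.

**Borrowed ideas.** The use of $H$ as a Lyapunov function comes from [1, 6, 7]. The reduction of (B) to a one-sided bound and the plan of trapping the process in (D) come from [6, 7]. The symmetrisation and the test vector in (C) appear in [7], following [4], where they are used only for the balance condition. Writing reinforcement learning in terms of choice probabilities, with one step size per player, is standard [2, 5]. Section 6 adapts Łojasiewicz's finite-length argument, used for stochastic gradient algorithms in [3, 8].

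## 2. Drift and noise: proof of (A)

We write $\mathbb E_n$ and $\mathbb P_n$ for conditioning on the first $n$ rounds. The letters $C,c$ denote positive deterministic constants that depend on the model and may change from line to line. Set $a=\max a_{ij}$.

Omitting the time index, define
$$u_{ij}=w_{ij}\pi_{ji},\qquad r_{ij}=\pi_{ij}u_{ij},\qquad r_i=\sum_jr_{ij}.$$
Then $r_{ij}^n=r_{ij}(x_n)=\mathbb E_n(V_{ij}^{n+1}-V_{ij}^n)$, and
$$H_n:=H(x_n)=\sum_{ij}w_{ij}\pi_{ij}^n\pi_{ji}^n .$$
The strong law for martingales gives, almost surely,
$$V_{ij}^n=\sum_{k<n}r_{ij}^k+o(n). \tag{1}$$

The drifts of $\pi$ and $H$ will be described by
$$b_{ij}^n=\frac{\pi_{ij}^n(u_{ij}^n-r_i^n)}{V_i^n},\qquad D_n=\sum_{ij}\frac{\pi_{ij}^n(u_{ij}^n-r_i^n)^2}{V_i^n}.$$
All errors will be controlled by the nonincreasing process
$$\beta_n=\sum_{i\text{ active}}\frac1{V_i^n}.$$
Put $\gamma_n=\mathbb E_n(\beta_n-\beta_{n+1})$. By telescoping,
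$$\mathbb E_N\sum_{n\ge N}\gamma_n\le\beta_N. \tag{2}$$

**Lemma 3.** *Let $Z$ range over the finitely many processes*
$$\pi_{ij}^n-\sum_{k<n}b_{ij}^k\qquad\text{and}\qquad H_n-2\sum_{k<n}D_k,$$
*and put $\zeta_N=\max_Z\sup_{n\ge N}|Z_n-Z_N|$. Almost surely each $Z$ converges, so $\zeta_N\to0$. Moreover, $\mathbb E_N\zeta_N\le C\sqrt{\beta_N}$.*

*Proof.* Unprimed quantities are taken at time $n$ and primed ones at time $n+1$. With $\xi_{ij}=V'_{ij}-V_{ij}$ and $\xi_i=V_i'-V_i$, we have
$$\delta_{ij}:=\pi_{ij}'-\pi_{ij}=\frac{\xi_{ij}-\pi_{ij}\xi_i}{V_i'} .$$
The numerator has absolute value at most $\xi_i\le a$, and its conditional mean is $V_ib_{ij}$. Also,
$$\frac{\xi_i}{V_iV_i'}=\frac1{V_i}-\frac1{V_i'}\le\beta_n-\beta_{n+1}.$$
Hence $\delta_{ij}^2\le a(\beta_n-\beta_{n+1})$, and replacing the denominator $V_i'$ by $V_i$ changes $\delta_{ij}$ by at most $a(\beta_n-\beta_{n+1})$. Therefore
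$$\mathbb E_n\delta_{ij}^2\le a\gamma_n,\qquad|\mathbb E_n\delta_{ij}-b_{ij}|\le a\gamma_n .$$
Next,
$$H_{n+1}-H_n=2\sum_{ij}u_{ij}\delta_{ij}+\sum_{ij}w_{ij}\delta_{ij}\delta_{ji}.$$
Since $\sum_jb_{ij}=0$, we have $\sum_{ij}u_{ij}b_{ij}=\sum_{ij}(u_{ij}-r_i)b_{ij}=D_n$. As $u$ and $\delta$ are bounded, every $Z$ in the statement therefore satisfies
$$|\mathbb E_n(Z_{n+1}-Z_n)|+\operatorname{Var}_n(Z_{n+1}-Z_n)\le C\gamma_n .$$

Take the Doob decomposition of $(Z_n-Z_N)_{n\ge N}$, conditionally on the first $N$ rounds. By (2), the predictable part has expected total variation at most $C\beta_N$, and the martingale part has second moments at most $C\beta_N$. Both parts thus converge almost surely. Doob's inequality gives $\mathbb E_N\zeta_N\le C(\beta_N+\sqrt{\beta_N})$, which suffices because $\beta_N\le\beta_0$. ∎

**Proof of (A).** The sequence $H_n-2\sum_{k<n}D_k$ converges, $H_n$ is bounded, and $D_k\ge0$. Hence, almost surely,
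$$\sum_nD_n<\infty\qquad\text{and}\qquad H_n\text{ converges to a limit }H_\infty. \tag{3}$$
∎

Summing (1) over all pairs also gives $T_n/n\to H_\infty$.

## 3. Looking backwards: proof of (B)

By (1), $V_{ij}^n/n$ is asymptotically the average of the past rates $r_{ij}^k$. We show that it is also close to the present rate:
$$V_{ij}^n/n-r_{ij}^n\to0\quad\text{almost surely.} \tag{4}$$
Fix a sample path on which (1) and (3) hold and $\zeta_n\to0$.

The definitions give $(b_{ij}^k)^2\le D_k/V_i^k\le D_k/V_{ij}^k$, and the same final bound holds for $(b_{ji}^k)^2$. Since $r_{ij}=w_{ij}\pi_{ij}\pi_{ji}$, it follows that for $l\le n$,
$$|r_{ij}^n-r_{ij}^l|\le C\zeta_l+C\sum_{k=l}^{n-1}\sqrt{D_k/V_{ij}^k}. \tag{5}$$

Fix an edge, drop its indices, and fix $\varepsilon>0$. We claim that
$$V^n\le\varepsilon n+nr^n+o(n). \tag{6}$$
Only times $n$ with $V^n\ge\varepsilon n$ need to be considered. For such $n$, let $m\le n$ be the first time at which $V^m\ge\varepsilon n$. Increments are at most $a$, so $m\to\infty$ as $n\to\infty$, and $V^m\le\varepsilon n+a$ for large $n$.

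We have $\sum_{k=m}^{n-1}1/V^k\le1/\varepsilon$. So (5) and Cauchy–Schwarz give
$$\max_{m\le l\le n}|r^n-r^l|\le C\sup_{l\ge m}\zeta_l+C\Big(\frac1\varepsilon\sum_{k\ge m}D_k\Big)^{1/2}=o(1).$$
Using (1) at times $m$ and $n$, we obtain
$$V^n=V^m+\sum_{l=m}^{n-1}r^l+o(n)\le\varepsilon n+nr^n+o(n),$$
which is (6).

As $\varepsilon$ is arbitrary, each of the finitely many sequences $V_{ij}^n/n-r_{ij}^n$ has nonpositive upper limit. Their sum is $T_n/n-H_n$, which tends to $0$. So each of them tends to $0$, proving (4). Consequently
$$F(x_n)_{ij}=\big(r_{ij}^n-V_{ij}^n/n\big)+x_{ij}^n\big(T_n/n-H_n\big)\to0 .$$

Let $z$ be a limit point of $(x_n)$. If $z_{ij}>0$, then $r_{ij}(\cdot)$ is continuous at $z$, so $r_{ij}(z)=H_\infty z_{ij}$. If $z_{ij}=0$, this identity holds by definition. Summing gives $H(z)=H_\infty$, and hence $F(z)=0$. Since $\Delta$ is compact, $\operatorname{dist}(x_n,\Gamma)\to0$. ∎

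## 4. One test vector: proof of (C)

**(ii) ⇔ (iii).** Suppose that $G_x$ is a balanced star forest. If $j$ is a leaf of the star $S$ with centre $i$, then $x_j=x_{ij}$, so $r_{ij}(x)=w_Sx_{ij}/x_i$. Thus $H(x)=2\sum_Sw_S$. The equation $F(x)=0$ says exactly that $x_i=w_S/H(x)$ at each centre, which is the condition defining $\Gamma_{G_x}$.

**(i) ⇔ (ii).** Let $x\in\Gamma\setminus\partial\Delta$. Write $H=H(x)>0$, and let $J$ be the Jacobian. Since $r_e(x)=Hx_e$, every edge $e$ of $G_x$ has $w_e>0$. Together with $x\notin\partial\Delta$, this shows that the non-isolated vertices of $G_x$ are exactly the active ones.

If $x_e=0$, the differential $dr_e$ vanishes at $x$, so $(Jv)_e=-Hv_e$. Hence $J$ is block triangular, and stability depends only on its action on vectors $v$ supported on the edges of $G_x$.

For such $v$, put $v_i=\sum_jv_{ij}$. For an edge $e=ij$ of $G_x$, logarithmic differentiation gives
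$$dr_e(v)=Hx_e\Big(\frac{2v_e}{x_e}-\frac{v_i}{x_i}-\frac{v_j}{x_j}\Big).$$
The sum of these terms over undirected edges is $H(2\sum_ev_e-\sum_iv_i)=0$. So $dH(v)=0$, and
$$(Jv)_e=Hx_e\Big(\frac{v_e}{x_e}-\frac{v_i}{x_i}-\frac{v_j}{x_j}\Big).$$
This operator is self-adjoint for the inner product $\sum_ev_ev'_e/x_e$. Its quadratic form is $HQ$, where
$$Q(v)=\sum_{e\in G_x}\frac{v_e^2}{x_e}-\sum_{i\text{ active}}\frac{v_i^2}{x_i}.$$
Thus $x$ is stable if and only if $Q\le0$.

If $G_x$ is a star forest, each edge term cancels the term of its leaf. Only the terms of the centres remain, so $Q\le0$.

Conversely, suppose that $Q\le0$, and let $ij$ and $ik$ be distinct edges of $G_x$. The vector $v=\mathbf 1_{ij}-\mathbf 1_{ik}$ gives
$$0\ge Q(v)=\Big(\frac1{x_{ij}}-\frac1{x_j}\Big)+\Big(\frac1{x_{ik}}-\frac1{x_k}\Big).$$
Both brackets are nonnegative, so both vanish. Hence $j$ and $k$ have degree one in $G_x$. Every component containing an edge is therefore a star. On a star with centre $i$, the equilibrium equation reads $w_{ij}=Hx_i$, so the forest is balanced. ∎

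## 5. Trapping: proof of (D)

For active $i$ put $\theta_{ij}=q_{ij}/q_i$. Let $\|\cdot\|$ be the maximum norm over pairs $(i,j)$ with $i$ active. Call the edges not in $\mathcal G$ *outside edges*.

Take $\varepsilon>0$ smaller than one third of the least positive $\theta_{ij}$. Call a time $n$ *good* if no outside edge has yet been reinforced and $\|\pi^n-\theta\|\le2\varepsilon$. In this section constants may depend on $q$, but not on $\varepsilon$ or on the parameters $\eta,N$ below.

**Step 1: at a good time $n$,**
$$\mathbb P_n(\text{an outside edge is reinforced in round }n+1)\le C\beta_n^2,\qquad\|b^n\|\le C\beta_n^2,\qquad\beta_n^2\le C\gamma_n. \tag{7}$$

If $i$ is active and $ij$ is an outside edge, then $\pi_{ij}=V_{ij}^0/V_i\le C\beta_n$. An edge can be reinforced only if both endpoints are active and choose each other. This gives the first bound.

For the second bound, write
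$$b_{ij}=\frac1{V_i}\sum_{k\ne j}\pi_{ij}\pi_{ik}(u_{ij}-u_{ik}).$$
If $ij$ or $ik$ is an outside edge, then $\pi_{ij}\pi_{ik}\le C\beta_n$. Otherwise $j$ and $k$ are leaves of a star $S$ centred at $i$. Then $\pi_{ji}$ and $\pi_{ki}$ are both within $C\beta_n$ of $1$, so $|u_{ij}-u_{ik}|=w_S|\pi_{ji}-\pi_{ki}|\le C\beta_n$. Since $1/V_i\le\beta_n$, the second bound follows.

For the third, $V_i^{n+1}\le CV_i^n$ implies that at every time, good or not,
$$\gamma_n=\sum_{i\text{ active}}\mathbb E_n\frac{V_i^{n+1}-V_i^n}{V_i^nV_i^{n+1}}\ge c\sum_{i\text{ active}}\frac{r_i^n}{(V_i^n)^2}. \tag{8}$$
Each active $i$ lies on an edge $ij$ of $\mathcal G$. At a good time we thus have $r_i^n\ge w_{ij}\theta_{ij}\theta_{ji}/9\ge c$, and so $\gamma_n\ge c\beta_n^2$.

**Step 2: reaching the trap.** For every $\eta>0$ there is an $N$ such that the event
$$A=\{N\text{ is good},\ \ \|\pi^N-\theta\|\le\varepsilon,\ \ \beta_N\le\eta\}$$
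has positive probability.

To see this, suppose for a moment that the active vertices always choose with the fixed probabilities $\theta_{ij}$. Then no outside edge is reinforced. By the strong law and $q\in\Gamma$,
$$V_{ij}^n/n\to r_{ij}(q)=H(q)q_{ij}.$$
So $\|\pi^n-\theta\|\to0$ and $\beta_n\to0$. For large $N$, some history of $N$ rounds that is possible under this rule therefore realises $A$. The same history has positive probability under the true rule, because every $\pi_{ij}^n$ is positive and Nature's law is unchanged.

**Step 3: staying in the trap.** Let $\tau$ be the first time $n\ge N$ that is not good, and put $B=\sum_{N\le n<\tau}\beta_n^2$. On $A$, (7) and (2) give
$$\mathbb E_NB\le C\eta .$$
If $\tau<\infty$, there are two possibilities.

- An outside edge is reinforced in round $\tau$. By (7), this has conditional probability at most $C\,\mathbb E_NB$.
- We have $\|\pi^\tau-\pi^N\|>\varepsilon$. By (7), this forces $\zeta_N+CB>\varepsilon$.

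Markov's inequality and Lemma 3 now give, on $A$,
$$\mathbb P_N(\tau<\infty)\le C\eta+C(\sqrt\eta+\eta)/\varepsilon .$$
Choose $\eta$ so that the right side is less than $1$, and then choose $N$ by Step 2. The event $A\cap\{\tau=\infty\}$ has positive probability.

On this event the outside edges are never reinforced, and $B<\infty$ almost surely. By (7) and Lemma 3, $\pi^n$ converges to some $\pi^\infty$ with $\|\pi^\infty-\theta\|\le2\varepsilon$. By (1), on each edge of $\mathcal G$,
$$V_{ij}^n/n\to w_{ij}\pi_{ij}^\infty\pi_{ji}^\infty>0 .$$
This limit is within $C\varepsilon$ of $w_{ij}\theta_{ij}\theta_{ji}=H(q)q_{ij}$. Hence $x_n$ converges to a point $x$ with $G_x=\mathcal G$, within $C\varepsilon$ of $q$. By (B) and (C), $x\in\Gamma_{\mathcal G}$. If $\varepsilon$ was chosen small enough, then $x\in\mathcal N$. ∎

This completes the proof of Theorem 1.

## 6. Beyond Theorem 1: convergence to a single equilibrium

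We will strengthen (3) to
$$\sum_{n\ge1}\sqrt{D_n/n}<\infty\quad\text{almost surely.} \tag{9}$$

**Proof that (9) implies Theorem 2.** Suppose that the bounded sequence $y_n=V_{ij}^n/n$ does not converge. Choose $s,t$ with $\liminf y_n<s<t<\limsup y_n$, so that $s>0$. There are arbitrarily late times $m<n$ with $y_m>t$, $y_n<s$, and $y_k\ge s$ for $m\le k<n$. Along these pairs, (5) gives
$$|r_{ij}^n-r_{ij}^m|\le C\zeta_m+Cs^{-1/2}\sum_{k\ge m}\sqrt{D_k/k}\to0 .$$
By (4), $y_m-y_n\to0$, a contradiction.

So every $V_{ij}^n/n$ converges. Also $T_n/n\to H_\infty$, and $H_\infty=H(z)>0$ for any limit point $z$, by Section 3. Hence $x_n$ converges, and its limit lies in $\Gamma$ by (B). ∎

To prove (9) we need a rate for the noise and an elementary inequality of Łojasiewicz type.

**Lemma 4.** *There is $\lambda\in(0,1)$ such that $\zeta_{2^k}=O(\lambda^k)$ almost surely.*

*Proof.* Let $i$ be active and $n\ge1$. Edges with $w_{ij}=0$ are never reinforced, so $\sum_{j:w_{ij}>0}\pi_{ij}^n$ is nondecreasing in $n$. Hence some $j$ with $w_{ij}>0$ has $\pi_{ij}^n\ge c$. For this $j$,
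$$r_i^n\ge w_{ij}(\pi_{ij}^n)^2\,V_i^n/V_j^n\ge cV_i^n/n .$$
By (8), $\gamma_n\ge c\beta_n/n$. Thus $\mathbb E\beta_{n+1}\le(1-c/n)\mathbb E\beta_n$, and so $\mathbb E\beta_n\le Cn^{-c}$.

Lemma 3 gives $\mathbb E\zeta_n\le Cn^{-c/2}$. Therefore $\mathbb E\sum_k\lambda^{-k}\zeta_{2^k}<\infty$ when $\lambda<1$ is close enough to $1$. ∎

For any family $\pi$ of choice probabilities, define $u_{ij}$ and $r_i$ as in Section 2, and put
$$h(\pi)=\sum_{ij}w_{ij}\pi_{ij}\pi_{ji},\qquad g(\pi)=\sum_{ij}\pi_{ij}(u_{ij}-r_i)^2 .$$

**Lemma 5.** *There is a finite set $K\subset\mathbb R$ such that $\operatorname{dist}(h(\pi),K)\le Cg(\pi)^{2/3}$ for all $\pi$.*

*Proof.* For each set $I$ of ordered pairs of neighbours, consider the following linear system $L_I$ in real unknowns $\sigma_{ij},\rho_i$:
$$\sum_j\sigma_{ij}=1\ \text{ for all }i,\qquad w_{ij}\sigma_{ji}=\rho_i\ \text{ for }(i,j)\in I,\qquad\sigma_{ij}=0\ \text{ for }(i,j)\notin I .$$
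If $(\sigma,\rho)$ and $(\sigma',\rho')$ are solutions, the symmetry of $w$ gives
$$\sum_i\rho_i=\sum_{ij}w_{ij}\sigma'_{ij}\sigma_{ji}=\sum_i\rho'_i .$$
So the quadratic form $h(\sigma)=\sum_i\rho_i$ takes a single value on the solutions of $L_I$. Let $K$ consist of $0$ and these finitely many values.

Given $\pi$, put $t=g(\pi)^{1/3}$ and $I=\{(i,j):|u_{ij}-r_i|\le t\}$. For $(i,j)\notin I$, the inequality $\pi_{ij}(u_{ij}-r_i)^2\le t^3$ gives
$$\pi_{ij}\le t,\qquad\pi_{ij}|u_{ij}-r_i|\le t^2. \tag{10}$$
Thus $(\pi,(r_i))$ satisfies each equation of $L_I$ with error at most $t$.

For an unsolvable linear system, the error is bounded away from zero. For a solvable one, the distance to the solution set is at most a constant times the error. There are finitely many systems. So there is a constant $t_0>0$ such that, if $t\le t_0$, then $L_I$ has a solution with $\sigma=\pi+v$ and $\max|v_{ij}|\le Ct$.

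Since $\sum_jv_{ij}=0$,
$$h(\sigma)-h(\pi)=2\sum_{ij}v_{ij}(u_{ij}-r_i)+h(v).$$
The terms with $(i,j)\in I$, and $h(v)$, are at most $Ct^2$ in absolute value. So are the other terms, by (10), since $v_{ij}=-\pi_{ij}$ for them. This proves the lemma when $t\le t_0$. For $t>t_0$ it follows from the boundedness of $h$. ∎

**Proof of (9).** Fix a sample path on which (3) and the conclusion of Lemma 4 hold. The constants in $O(\cdot)$ may depend on this path. Put
$$d_k=\lambda^k+\sum_{2^k\le n<2^{k+1}}D_n,\qquad s_k=\sum_{l\ge k}d_l<\infty .$$
By Cauchy–Schwarz, the terms of (9) with $2^k\le n<2^{k+1}$ sum to at most $\sqrt{d_k}$. It therefore suffices to show that $\sum_k\sqrt{d_k}<\infty$.

Let $n_k$ minimise $D_n$ over this block. Since $V_i^n\le Cn$, we have $g(\pi^{n_k})\le Cn_kD_{n_k}\le Cd_k$. Lemma 5 gives
$$\operatorname{dist}(H_{n_k},K)\le Cd_k^{2/3}\to0 .$$
Hence $H_\infty\in K$, and for large $k$ it is the point of $K$ nearest to $H_{n_k}$. By the definition of $\zeta$, for large $k$,
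$$2\sum_{n\ge n_k}D_n\le|H_\infty-H_{n_k}|+\zeta_{n_k}\le Cd_k^{2/3}+2\zeta_{2^k}.$$
Using Lemma 4 and $\lambda^k\le d_k\to0$, we obtain
$$s_k\le d_k+\sum_{n\ge n_k}D_n+\frac{\lambda^k}{1-\lambda}=O(d_k^{2/3}).$$
Thus $d_k^{-1/2}=O(s_k^{-3/4})$. Since $d_k=s_k-s_{k+1}$ and $s\mapsto s^{1/4}$ is concave,
$$\sqrt{d_k}=O\big(d_ks_k^{-3/4}\big)=O\big(s_k^{1/4}-s_{k+1}^{1/4}\big).$$
The right side is summable. This proves (9), and with it Theorem 2. ∎
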